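\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Regular polygons on smooth knots as fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that, for every $n$, each point of a smooth knot is a vertex
of an inscribed polygon with $n$ equal edges. We give a short proof,
which applies Brouwer's fixed point theorem once to an explicit map of
a simplex.
\end{abstract}

\maketitle

A \emph{regular $n$-gon inscribed in a knot} $K$ consists of distinct
points $x_0,\dots,x_{n-1}$ of $K$, listed in the order in which $K$
passes through them, whose $n$ edge lengths $\|x_i-x_{i-1}\|$ are
equal. Here $x_n=x_0$, and nothing is required of the angles. We call
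$K$ \emph{smooth} if it is a $C^1$ embedding with nowhere vanishing
derivative. Answering a question of Simon, Wu \cite{Wu} showed that a
smooth knot has such a polygon for every $n$ and every choice of $x_0$.
The corresponding statement for an arc with distinct ends is classical
(see Schoenberg \cite{Sch}), and Lopez and Reisner \cite{LR} deduced it
from Brouwer's theorem. On a closed curve there is the further
difficulty that the polygon may collapse to the point $x_0$. For other
work on closed curves see \cite{Bl,Mg} and the references in \cite{XZ}.

Wu's proof finds the degree of a map between spheres. It constructs a
chain of short equal chords, shows that this chain is the only preimage
of its value, and computes the Jacobian there. The shortest earlier
proof we know of is due to Xu and Zhou \cite{XZ}, and it also allows
prescribed ratios between the edges. They first treat arcs by a degree
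argument, noting that the Knaster--Kuratowski--Mazurkiewicz lemma could
be used instead. They then exhaust the knot by arcs, pass to a
convergent subsequence of polygons, and use Taylor expansions to show
that the limit has not collapsed.

The proof below needs no theorem about arcs, no degree computation and
no limit of polygons. The vertices of a polygon cut $K$ into $n$ arcs.
Write the length of each arc as the length of its chord plus a
nonnegative remainder. Keep the remainders, and replace each chord
length by the average of all $n$ chord lengths. This gives new arc
lengths with the same sum, and they agree with the old ones exactly
when the chords are equal. We shall see that if no arc was shorter than
a suitable $\e>0$, then no new arc is shorter than $\e$. It remains only
to apply Brouwer's theorem \cite[\S 2]{Mi}: \emph{every continuous map
of a closed simplex into itself has a fixed point.}

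Correcting each coordinate by its excess is a familiar device from the
theory of economic equilibrium. The idea of trimming a simplex of
polygons to avoid the collapsed ones comes from \cite{Wu}, and the fact
that one edge of a nearly collapsed polygon makes up about half of the
perimeter is also used in \cite{XZ}.

\begin{theorem}[Wu]\label{main}
Let $x_0$ be a point of a smooth knot $K$ in $\R^3$. For every $n$,
some regular $n$-gon inscribed in $K$ has $x_0$ as a vertex.
\end{theorem}

\begin{proof}
For $n\le 2$ there is nothing to prove, so let $n\ge 3$. Scale $K$ to
have length $1$, and let $k:\R\to K$ be a parametrization by arc
length, of period $1$, with $k(0)=x_0$. A vector $\bs=(s_1,\dots,s_n)$
of positive numbers with sum $1$ determines an inscribed polygon. Its
parameters, vertices, edge lengths and perimeter are
\[
t_i=s_1+\dots+s_i,\qquad x_i=k(t_i),\qquad
y_i=\|x_i-x_{i-1}\|,\qquad L=y_1+\dots+y_n,
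\]
where $t_0=0$. All of these depend continuously on $\bs$. For
$0<\e<1/n$ consider the simplex
\[
B=\{\bs\in\R^n \mid s_1+\dots+s_n=1,\ s_i\ge\e\text{ for all }i\}.
\]

\begin{lemma}\label{perimeter}
One can choose $\e$ so that $L\ge n\e$ everywhere on $B$.
\end{lemma}

\begin{proof}
Let $u$ be the unit vector $k'(0)$, and choose $\delta\in(0,1/2)$ so
that $k'(t)\cdot u\ge 3/4$ for $|t|\le\delta$. Let $r$ be the distance
from $x_0$ to the compact arc $k([\delta,1-\delta])$. Then
$0<r\le\delta$, and we take $\e=2r/n$. By the triangle inequality, it
is enough to find two vertices at distance at least $r$.

If some $t_i$ lies in $[\delta,1-\delta]$, then $x_0$ and $x_i$ will
do. Otherwise $t_{j-1}<\delta$ and $t_j>1-\delta$ for some $j$. The
interval $[t_j-1,\,t_{j-1}]$ then lies in $[-\delta,\delta]$ and has
length $1-s_j\ge(n-1)\e$. Since $n\ge3$, we get
\[
\|x_{j-1}-x_j\|\ \ge\ (x_{j-1}-x_j)\cdot u
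\ =\ \int_{t_j-1}^{t_{j-1}}k'(t)\cdot u\,dt
\ \ge\ \frac34(n-1)\e\ \ge\ \frac{n\e}{2}\ =\ r. \qedhere
\]
\end{proof}

With this $\e$, define a continuous map $f:B\to\R^n$ by
\[
f_i(\bs)=s_i-y_i+\frac{L}{n}.
\]
The coordinates of $f(\bs)$ add up to $1$. A chord is no longer than
its arc, so $y_i\le s_i$, and hence $f_i(\bs)\ge L/n\ge\e$. Thus $f$
maps $B$ into itself and has a fixed point. At that point
$y_1=\dots=y_n=L/n$ and $0=t_0<t_1<\dots<t_n=1$, so the polygon is the
one required.
\end{proof}

Theorem~\ref{main} is now proved. With a smaller correction step the
same method handles curves that are not rectifiable, as well as unequal
edges. The following statement contains Wu's extension
\cite[Theorem 5]{Wu}, obtained by taking $a_i=1/n$, and the theorem of
Xu and Zhou \cite[Theorem 1.2]{XZ}, obtained by taking the curve to be
simple.

\begin{theorem}\label{general}
Let $k:\R\to\R^m$ be continuous of period $1$. Suppose that
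\textup{(i)} $k'(0)$ exists and is nonzero, and \textup{(ii)}
$k(t)\ne k(0)$ for $0<t<1$. Let $a_1,\dots,a_n\in(0,1/2)$ have sum $1$.
Then there are $0=t_0<t_1<\dots<t_n=1$ and $L>0$ such that
$\|k(t_i)-k(t_{i-1})\|=a_iL$ for all $i$.
\end{theorem}

\begin{proof}
Translate and scale $\R^m$ so that $k(0)=0$ and $u=k'(0)$ is a unit
vector. Keep the notation $t_i$, $y_i$, $L$, and now let $B$ be the
simplex given by $\sum s_i=1$ and $s_i\ge\e a_i$ for all $i$. We first
choose $\e\in(0,1)$ so that
\begin{equation}\tag{$*$}
y_i<a_iL\quad\text{whenever $\bs\in B$ and $s_i=\e a_i$.}
\end{equation}

Put $b=1/(1-\max a_i)$. As $b<2$, there is a $\gamma>0$ with
$ba_i+2\gamma<2(1-\gamma)a_i$ for all $i$. By (i) there is a
$\delta\in(0,1/4)$ with $\|k(t)-tu\|\le\gamma|t|$ for $|t|\le\delta$.
By (ii) the minimum $r$ of $\|k\|$ on $[\delta,1-\delta]$ is positive.
By uniform continuity we can take $\e$ so small that $|t-t'|\le\e$
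implies $\|k(t)-k(t')\|<2r\min a_i$.

Suppose $s_i=\e a_i$. If one of the parameters lies in
$[\delta,1-\delta]$, then $L\ge 2r$, so $y_i<2ra_i\le a_iL$. Otherwise
$t_{j-1}<\delta$ and $t_j>1-\delta$ for some $j$, and $j\ne i$ because
$s_j>1/2$. The interval $I=[t_j-1,\,t_{j-1}]$ contains $0$, lies in
$[-\delta,\delta]$, and has length $\sigma=1-s_j\ge\e(1-a_j)\ge\e/b$.
Comparing $k(t)$ with $tu$ at the ends of $I$ gives
$L\ge2y_j\ge2(1-\gamma)\sigma$. Either $[t_{i-1},t_i]$ or its translate
by $-1$ lies in $I$, so the same comparison gives
\[
y_i\le s_i+2\gamma\sigma\le(ba_i+2\gamma)\sigma
<2(1-\gamma)a_i\sigma\le a_iL.
\]
This proves $(*)$.

By $(*)$ and compactness there is a $c>0$ such that, for all $i$ and
all $\bs\in B$, the inequality $y_i\ge a_iL$ implies $s_i\ge\e a_i+c$.
Let $\theta$ be $c$ divided by the diameter of the curve, and put
\[
f_i(\bs)=s_i+\theta(a_iL-y_i).
\]
These numbers add up to $1$. If $y_i<a_iL$ then $f_i(\bs)>s_i$, and
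otherwise $f_i(\bs)\ge s_i-c\ge\e a_i$. So $f$ maps $B$ into itself. At
a fixed point $y_i=a_iL$ for all $i$, and $L\ge y_1>0$ by (ii).
\end{proof}

\begin{remark}
The map $f$ in the proof of Theorem~\ref{main} makes sense on the whole
simplex $s_i\ge0$, $\sum s_i=1$, but there it fixes the $n$ corners,
which represent collapsed polygons. Lemma~\ref{perimeter} serves to
exclude them, and it also shows that the edges obtained have length at
least $2r/n$. Some use of the tangent at $x_0$ is unavoidable, since the
conclusion can fail when $K$ has a sharp corner at that point
\cite[Remark 6]{Wu}.
\end{remark}

\end{document}
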